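\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Hyp}{\mathbb H^2}
\newcommand{\xs}{X\backslash S}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{A direct construction of harmonic maps between\\
ideal 2-dimensional simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Freidin and Gras Andreu for energy minimizing maps between ideal hyperbolic 2-dimensional simplicial complexes. The condition that a map be a diffeomorphism on each face is traded for the condition that it be monotone on each edge, to which the direct method applies. Their regularity theorems are recovered as well.
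\end{abstract}

\section{Introduction}

Charitos and Papadopoulos \cite{CP} attach a Teichm\"uller space to a finite 2-dimensional simplicial complex $X$ with vertex set $S$. Its points are the complete metrics on $\xs$ in which every face is an ideal hyperbolic triangle. For surfaces, Teichm\"uller space can be studied through the harmonic map between two hyperbolic metrics, as in the work of Wolf \cite{W}. With this model in mind, Freidin and Gras Andreu \cite{FG} construct two maps between any two such metrics $\sigma,\tau$ on a complex. One minimizes energy in the class $W^{1,2}$ of finite energy simplicial maps. The other realizes the infimum of the energy over the class $\D$ of those maps that are diffeomorphisms on the faces.

The construction in \cite{FG} performs harmonic replacement on an exhaustion of $\xs$, by the method of Korevaar and Schoen \cite{KS}. It controls the resulting maps with the Lipschitz estimate of Daskalopoulos and Mese \cite{DM1} and extracts a diagonal subsequence. To produce diffeomorphisms it calls on the boundary value theorems of Jost and Schoen \cite{J,JS} and on the smoothing theorem of Iwaniec, Kovalev and Onninen \cite{IKO}. The sequel \cite{FG2}, which treats more general metrics, also proceeds by harmonic replacement and local estimates.

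The proof given here uses none of these results, and it needs no exhaustion and no a priori gradient bound. It rests on two observations. First, a map that sends each side of an ideal triangle into itself cannot drift into a cusp with bounded energy, so the direct method works on the whole complex at once. Second, monotonicity on the edges survives weak limits, and for an energy minimizer it already forces a diffeomorphism on each open face.

The tools are classical. Monotone boundary values, the Courant--Lebesgue lemma and Lebesgue's truncation argument come from the Dirichlet and Plateau problems; see \cite{C}, and \cite{J} for curved targets. Our proof of univalence is Kneser's \cite{Kn} (see \cite[Chapter 3]{D}), carried over to an ideal triangle; for other versions on surfaces see \cite{SY,J,Kal}. Smoothing by barycenters is due to Karcher \cite{Kar}. We use it to show that no energy is lost in passing to $\overline\D$; for a related result on plane domains see Iwaniec and Onninen \cite{IO}.

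Section~\ref{SBack} fixes notation and states the two quoted results that enter the existence proof. In Section~\ref{SFinite} we obtain a finite energy map from the flow of a vector field.

\begin{theorem*}[cf.\ Theorem~\ref{finite}]
The class $\D$ contains a map $H$ of bounded energy density.
\end{theorem*}

Section~\ref{SExist} contains the proof of the main theorem of \cite{FG}.

\begin{theorem*}[cf.\ Theorem~\ref{main}]
There are continuous maps $u\in W^{1,2}$ and $u_D\in\overline\D$, both homotopic to $H$, such that
\[
E(u)=\inf_{v\in W^{1,2}}E(v)\qquad\text{and}\qquad E(u_D)=\inf_{v\in\D}E(v).
\]
\end{theorem*}

Section~\ref{SProp}, which is not needed for existence, recovers the regularity theorems of \cite{FG}.

\begin{theorem*}[cf.\ Theorems~\ref{interior}, \ref{lip} and \ref{analytic}]
The maps $u$ and $u_D$ are proper, of degree 1 and locally Lipschitz. On each open face both are harmonic and analytic, and $u_D$ is a diffeomorphism. The map $u$ is analytic up to the edges.
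\end{theorem*}

\section{Background}\label{SBack}

\subsection{Complexes and metrics}

As in \cite{CP,FG}, the complex $X$ is a connected space obtained from finitely many triangles by gluing sides. Any number of sides, possibly of the same triangle, may be glued to form one edge. An \emph{ideal hyperbolic metric} on $\xs$ identifies each triangle, minus its vertices, with an ideal triangle in $\Hyp$, in such a way that the gluing maps are isometries. We always regard a face $T$ as this ideal triangle before gluing, with its three sides included. We write $T^\circ$ for its interior, $o$ for its center, and $\overline T$ for the closed disc obtained by adding its three vertices.

The metric is complete exactly when the horocycles around each vertex close up \cite[Proposition 3.2]{CP}. Each vertex then has a \emph{local model}: the corners at the vertex have upper half-plane coordinates
\[
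\{x+iy : 0\le x\le w,\ y\ge y_0\},
\]
with a width $w$ that depends on the corner, and the gluing maps preserve the height $y$. We fix two complete metrics, $\sigma$ on the domain and $\tau$ on the target.

\subsection{The hyperbolic plane}

In Fermi coordinates $(r,t)$ about a geodesic $\ell$, where $r$ is the signed distance to $\ell$, the metric of $\Hyp$ is $dr^2+\cosh^2r\,dt^2$. A map $v=(r,t)$ is therefore harmonic when
\begin{equation}\label{fermi}
\Delta r=\sinh r\cosh r\,|\nabla t|^2,\qquad
\Delta t=-2\tanh r\,\nabla r\cdot\nabla t.
\end{equation}

The nearest point projection $P$ onto a closed convex set $K\subset\Hyp$ is 1-Lipschitz. If $K$ is a disc, a horodisc or a geodesic, the metric outside $K$ has the form $d\rho^2+G(\rho)^2d\theta^2$, with $\rho=d(\cdot,K)$ and $G$ increasing, and $P$ sets $\rho$ equal to $0$. In these cases every Sobolev map $v$ satisfies
\begin{equation}\label{proj}
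|\nabla(P\circ v)|^2+|\nabla d(v,K)|^2\le|\nabla v|^2\quad\text{a.e.}
\end{equation}

Besides basic Sobolev theory and the maximum principle, the existence proof uses the following two standard facts.

\begin{theorem}[\cite{M,SU}]\label{classical}
A continuous energy minimizing map from a plane domain to $\Hyp$ is harmonic and real analytic. If it extends continuously to a smooth boundary arc and has smooth values there, then it is smooth up to that arc.
\end{theorem}

\begin{theorem}[{\cite[Sections 4 and 6]{St}}]\label{bary}
Let $F$ be a bounded measurable map from a probability space to $\Hyp$. The function $p\mapsto\int d(p,F)^2$ has a unique minimum point $b(F)$, the barycenter of $F$. It lies in every closed convex set containing the values of $F$, and $d(b(F),b(G))\le\int d(F,G)$ for any two such maps.
\end{theorem}

In particular, if $F$ takes values in a geodesic, then $b(F)$ is its mean in arclength.

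\section{Existence of finite energy maps}\label{SFinite}

\subsection{Function spaces}

View the target in the disc model. A map $v:T\to\Hyp$ is \emph{Sobolev} if $v\in W^{1,2}(T,\C)$ and both $d(v,o)$ and
\[
Dv=\frac{2\,dv}{1-|v|^2}
\]
are square integrable. Its energy density is $|\nabla v|^2=|Dv|^2$. Its energy $\int_T|\nabla v|^2$ depends only on the conformal structure of the domain. Truncation shows that $d(v,o)\in W^{1,2}(T)$, so the trace of $v$ lies in $\Hyp$ almost everywhere.

\begin{definition}
An element $v$ of $W^{1,2}$ consists of Sobolev maps $v|_T:(T,\sigma)\to(T,\tau)$, one for each face, whose traces send each side into itself and agree under the gluing maps. These traces are the \emph{edge values} of $v$. The energy $E(v)$ is the sum of the energies on the faces. We consider three subclasses:
\begin{itemize}
\item $v\in\D$ if each $v|_T$ is a diffeomorphism of $T$, sides included;
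\item $v\in\D^\circ$ if each $v|_{T^\circ}$ is a diffeomorphism of $T^\circ$;
\item $v\in\M$ if each edge value $e\to e$ is nondecreasing outside a null set.
\end{itemize}
\end{definition}

A sequence $v_k$ \emph{converges weakly} to $v$ if $E(v_k)$ and $\|d(v_k,o)\|_{L^2}$ are bounded and $v_k\rightharpoonup v$ in $W^{1,2}(T,\C)$ on each face. By Rellich's theorem, the last condition may be replaced by $d(v_k,v)\to0$ in $L^2_{\rm loc}$. The set of weak limits of sequences in $\D$ is denoted $\overline\D$.

The word ``diffeomorphism'' in \cite{FG} can be read as referring to $\D$ or, as in \cite{FG2}, to $\D^\circ$. We will obtain a single map $u_D$ that serves for both.

\begin{lemma}\label{monotone}
$\D\subset\D^\circ\subset\M$.
\end{lemma}

\begin{proof}
The first inclusion is clear. Let $v\in\D^\circ$, and let $e,e',e''$ be the sides of a face in cyclic order. At almost every boundary point, $v$ tends to its trace along the perpendicular to the boundary. Take such points $a<b$ on $e$, $c'$ on $e'$ and $c''$ on $e''$. Join $b$ to $c'$ and $a$ to $c''$ by disjoint arcs through $T^\circ$ that end along these perpendiculars. If $v(a)>v(b)$, their images are disjoint arcs in the disc $\overline T$ whose endpoints alternate on its boundary, which is impossible.
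\end{proof}

\subsection{Existence}

\begin{theorem}\label{finite}
The class $\D$ contains a map $H$ of bounded energy density.
\end{theorem}

\begin{proof}
On each edge choose an increasing diffeomorphism $h$ which, near each end, sends the point of $\sigma$-height $y$ to the point of $\tau$-height $y$. We must extend $h$ over a face $T$.

Identify $(T,\sigma)$ with $(T,\tau)$ by the isometry that respects the vertices, and scale each corner to width $1$. Near a corner, $h$ is then $y\mapsto\lambda y$ on both sides, with the same constant $\lambda=w_\sigma/w_\tau$. Form the isotopy $(1-s)\,\mathrm{id}+sh$, $0\le s\le1$, using arclength on each side. Its velocity field equals $(\log\lambda)\,y\partial_y$ near each corner. By a partition of unity, extend it to a smooth time-dependent vector field on $T$ given by the same formula near the corners.

This field is bounded and tangent to the sides, so its time-one flow is a diffeomorphism $H|_T$ extending $h$. Near a corner $H(x+iy)=x+i\lambda y$, which has energy density $1+\lambda^{-2}$. Thus $H|_T$ is Lipschitz. It is Sobolev because $T$ has finite area and $d(\cdot,o)\in L^2(T)$.
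\end{proof}

\section{Existence of minimizing maps}\label{SExist}

\subsection{Compactness}

\begin{lemma}\label{compact}
A sequence $v_k\in W^{1,2}$ of bounded energy has a subsequence that converges weakly to some $v\in W^{1,2}$, with edge values converging almost everywhere and with $E(v)\le\liminf E(v_k)$.
\end{lemma}

\begin{proof}
If $f\in W^{1,2}(T)$ vanishes on a side, then $\int_Tf^2\le C\int_T|\nabla f|^2$. Indeed, cut off the three corners along horocycles. The usual Poincar\'e and trace inequalities bound $f$ in $L^2$ on the remaining hexagon and on the three cuts. In the corners one applies Hardy's inequality
\[
\int_{y_0}^\infty\big(f(x,y)-f(x,y_0)\big)^2\,\frac{dy}{y^2}\le4\int_{y_0}^\infty f_y^2\,dy .
\]
Hence $d(v_k,e)$ is bounded in $L^2(T)$ for each side $e$ of $T$. Every $p\in T$ lies within a fixed distance of one of the three rays from $o$ to a vertex, and that ray prolongs the perpendicular from the opposite side to $o$. So $d(p,o)\le C+\max_ed(p,e)$, and $d(v_k,o)$ is bounded in $L^2(T)$.

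The functions $v_k$ are bounded in $W^{1,2}(T,\C)$. Pass to a subsequence that converges to some $v$ weakly, almost everywhere on $T$, and almost everywhere on $\partial T$, and for which $Dv_k\rightharpoonup\omega$ in $L^2$. By Fatou's lemma $d(v,o)\in L^2$, so $v$ takes values in $T$ almost everywhere. Letting $k\to\infty$ in $2\,dv_k=(1-|v_k|^2)Dv_k$ gives $\omega=Dv$. Thus $v$ is Sobolev and $E(v)\le\liminf E(v_k)$. The conditions on the traces pass to the limit.
\end{proof}

It follows that $E$ attains its minimum on $W^{1,2}$, on $\M$, and on the set of maps having the same edge values as a given element of $W^{1,2}$. We say that a minimizer of the last kind is \emph{minimizing on faces}. Minimizers on $W^{1,2}$ or on $\M$ have this property. Since the projection $\Hyp\to T$ is 1-Lipschitz, the restriction of such a map to $T$ minimizes energy among all $\Hyp$-valued maps with its trace.

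\subsection{Local regularity}

One argument gives continuity in the faces, along the edges and at the vertices.

\begin{proposition}\label{cont}
Suppose that $v$ minimizes $E$ on $W^{1,2}$, or that $v\in\M$ is minimizing on faces. Then each $v|_T$ is a continuous map $T\to T$, and it extends continuously to $\overline T$ by fixing the vertices.
\end{proposition}

\begin{proof}
Let $p\in X$, possibly a vertex. A punctured neighborhood of $p$ is conformal, face by face, to a cylinder $\Gamma\times(0,\infty)$ over a finite connected metric graph, with $p$ at infinity. To see this, use the local model if $p\in S$, and logarithmic polar coordinates in the disc model centered at $p$ otherwise. For almost every $s$, the map $v$ is absolutely continuous on $\Gamma_s=\Gamma\times\{s\}$ and agrees with its edge values at the nodes of $\Gamma_s$. By Cauchy--Schwarz, the length $L(s)$ of $v|_{\Gamma_s}$ satisfies
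\[
\int_0^\infty L(s)^2\,ds\le \operatorname{length}(\Gamma)\,E(v).
\]
Given $\epsilon>0$, we may therefore choose such an $s$ with $L(s)<\epsilon$. In each face at $p$, counted with multiplicity, $v(\Gamma_s)$ then lies in the following convex set $K$.
\begin{itemize}
\item If $p\notin S$, let $q$ be the image of a point of $\Gamma_s$, chosen on the edge through $p$ if there is one. Let $K$ be the closed disc of radius $\epsilon$ about $q$.
\item If $p\in S$, let $w$ be the least width in the local model for $\tau$, and let $K$ be the horodisc $\{y\ge we^{-\epsilon}/\epsilon\}$. A curve of length less than $\epsilon$ joining the two sides of a corner must reach height $w/\epsilon$, so it stays in $K$.
\end{itemize}
The projection $P$ onto $K$ moves points along geodesics toward $q$, or toward the vertex. It therefore preserves each face and each side under consideration, and it commutes with the gluing of these sides. So replacing $v$ by $P\circ v$ on $U=\Gamma\times(s,\infty)$ gives another element of $W^{1,2}$.

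If $v\in\M$, this replacement does not change the edge values. Indeed, an edge meets $U$ in an interval with both ends on $\Gamma_s$, or in rays from $\Gamma_s$ to the vertex, and by monotonicity $v$ already maps these into $K$.

Under either hypothesis, minimality and \eqref{proj} show that $d(v,K)$ has zero gradient on $U$. It vanishes on $\Gamma_s$, so $v\in K$ almost everywhere on $U$. As $\epsilon$ is arbitrary, $v|_T$ has an essential limit at every point of $\overline T$. The limit lies in $T$ at a point of $T$, and at a vertex it is that vertex. These limits define the continuous representative.
\end{proof}

By Theorem~\ref{classical}, these maps are harmonic and analytic on the open faces. Next comes Kneser's argument.

\begin{proposition}\label{kneser}
If $v\in\M$ is minimizing on faces, then $v\in\D^\circ$. If in addition its edge values are smooth with positive derivative, then $v\in\D$.
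\end{proposition}

\begin{proof}
Fix a face $T$ and a geodesic $\ell$, and write $v|_T=(r,t)$ in Fermi coordinates about $\ell$. By \eqref{fermi}, $\Delta r=cr$ on $T^\circ$ for a smooth function $c\ge0$. Also $r\not\equiv0$, because $v$ fixes three vertices.

First let $\ell$ be a side, with $r\ge0$ on $T$. The strong maximum principle gives $r>0$ on $T^\circ$. Thus $v$ maps $T^\circ$ into itself, and it does so properly because it preserves $\partial\overline T$. A proper local diffeomorphism of an open disc is a covering map, hence a diffeomorphism. So for the first claim it suffices to show that $dv$ is nonsingular on $T^\circ$.

Suppose that $dv$ is singular at $z_0\in T^\circ$. Choose $\ell$ through $v(z_0)$ with tangent line containing the image of $dv(z_0)$. Then $r$ and $\nabla r$ vanish at $z_0$. Since $\Delta r=cr$, the lowest term in the Taylor series of $r$ is a harmonic polynomial, of degree at least $2$. Hence there are four short segments issuing from $z_0$ on which $r$ has the signs $+,-,+,-$ in cyclic order.

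Let $A_\pm$ be the two components of $\overline T\setminus\overline\ell$, and consider the disjoint open subsets $\Omega_\pm=v^{-1}(A_\pm)$ of $\overline T$. Every component of $\Omega_\pm$ meets $\partial\overline T$. Otherwise we could replace $r$ by $0$ on that component, keeping the boundary values and lowering the energy by \eqref{proj}. On the other hand $\Omega_\pm\cap\partial\overline T$ is an arc, because $A_\pm\cap\partial\overline T$ is an arc and $v$ runs monotonically once around $\partial\overline T$. So $\Omega_+$ and $\Omega_-$ are connected. Join the outer ends of the two positive segments in $\Omega_+$, and those of the two negative segments in $\Omega_-$. This produces two closed curves in a disc that meet only at $z_0$ and cross there, a contradiction.

Under the additional hypothesis, $v$ is smooth up to the sides by Theorem~\ref{classical}. Take $\ell$ to be a side again. Along it, the normal derivative of $r$ is nonzero by Hopf's boundary lemma, the tangential derivative of $r$ is zero, and the tangential derivative of $t$ is nonzero. So $dv$ is nonsingular there too. Since $v$ maps each side bijectively to itself, it is a diffeomorphism of $T$.
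\end{proof}

\subsection{Global existence}

At this point we know that the minimum of $E$ on $\M$ is attained in $\D^\circ$. To reach $\D$ we only have to smooth the edge values.

\begin{lemma}\label{smooth}
$\inf_\D E=\min_\M E$.
\end{lemma}

\begin{proof}
Let $v$ minimize $E$ on $\M$. As $\D\subset\M$, we must show that $\inf_\D E\le E(v)$.

Choose a vector field $Z$ on $(\xs,\sigma)$ that is smooth on each face, tangent to the edges and nowhere zero on them, and has $|Z|+|\nabla Z|\le1$. Such a field is obtained by summing, with small positive coefficients, a locally finite family of compactly supported fields that point forward along the edges. Its flow $\psi_s$ is $e^{|s|}$-bi-Lipschitz on each face, so $E(v\circ\psi_s)\le e^{4|s|}E(v)$.

For $0<\epsilon<1$, let $\eta$ be a smooth probability density supported in $(-\epsilon,\epsilon)$. Define $v_\epsilon(z)$ as the barycenter of the point $H(z)$, with weight $\epsilon$, and the points $v(\psi_s(z))$, with weights $(1-\epsilon)\eta(s)\,ds$. By Theorem~\ref{bary}, $v_\epsilon$ preserves faces and edges, is continuous, and is locally Lipschitz on the open faces. By the same theorem, $d(v_\epsilon,o)$ and the lengths of the directional derivatives of $v_\epsilon$ are at most the weighted means of the corresponding quantities for $H$ and $v\circ\psi_s$. Jensen's inequality gives $v_\epsilon\in W^{1,2}$ and
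\[
E(v_\epsilon)\le\epsilon E(H)+(1-\epsilon)e^{4\epsilon}E(v).
\]
Parametrize an edge by flow time in the domain and by arclength in the target. There
\[
v_\epsilon(a)=\epsilon H(a)+(1-\epsilon)\int v(a+s)\,\eta(s)\,ds,
\]
which is smooth with positive derivative. By Proposition~\ref{kneser}, a map of least energy with these edge values belongs to $\D$. Hence $\inf_\D E\le E(v_\epsilon)$, and we let $\epsilon\to0$.
\end{proof}

\begin{theorem}\label{main}
There are continuous maps $u\in W^{1,2}$ and $u_D\in\overline\D\cap\D^\circ$ such that
\[
E(u)=\inf_{v\in W^{1,2}}E(v)\qquad\text{and}\qquad
E(u_D)=\inf_{v\in\D}E(v)=\inf_{v\in\D^\circ}E(v).
\]
Both are homotopic to $H$, and indeed to every continuous map in $W^{1,2}$.
\end{theorem}

\begin{proof}
The classes are nonempty by Theorem~\ref{finite}. Apply Lemma~\ref{compact} to minimizing sequences in $W^{1,2}$ and in $\D$, and call the limits $u$ and $u_D$. Then $u$ minimizes $E$ on $W^{1,2}$. The map $u_D$ lies in $\overline\D$, and it lies in $\M$ because its edge values are almost everywhere limits of increasing functions. By Lemma~\ref{smooth},
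\[
\min_\M E\le E(u_D)\le\inf_\D E=\min_\M E .
\]
So $u_D$ minimizes $E$ on $\M$, and by Lemma~\ref{monotone} the infimum over $\D^\circ$ has the same value. Proposition~\ref{cont} shows that $u$ and $u_D$ are continuous, and Proposition~\ref{kneser} that $u_D\in\D^\circ$.

Finally, two continuous maps in $W^{1,2}$ are joined on each face by the geodesic homotopy. Faces and sides are convex and the gluing maps are isometries, so these homotopies fit together on $\xs$.
\end{proof}

\begin{remark}
Lower semicontinuity alone gives only $E(u_D)\le\inf_\D E$. The role of Lemma~\ref{smooth} is to supply the opposite inequality. If one wants the theorem only for $\D^\circ$, then that lemma, Theorem~\ref{bary} and all use of boundary regularity can be omitted.
\end{remark}

\begin{remark}
It is conjectured in \cite{FG} that $u$ is itself a diffeomorphism on each face. We do not settle this. By Lemma~\ref{monotone} and Proposition~\ref{kneser}, it holds on the open faces if and only if $u$ is monotone on the edges.
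\end{remark}

\section{Properties of minimizing maps}\label{SProp}

Let $u$ and $u_D$ be the maps of Theorem~\ref{main}. Several of their properties have already been proved.

\begin{theorem}\label{interior}
The maps $u$ and $u_D$ are proper and have degree 1 on each face. On each open face both are harmonic and analytic, and $u_D$ is a diffeomorphism.
\end{theorem}

\begin{proof}
By Proposition~\ref{cont}, each map extends to a continuous self-map of $\overline T$ that fixes the vertices and preserves $T$ and its sides. This gives properness and the degree. The rest is Theorem~\ref{classical} and Proposition~\ref{kneser}.
\end{proof}

To work near a point $p$ of an edge, we fold the $N$ adjacent faces into a single map. Let $B_R=\{|z|<R\}$ and $B_R^+=B_R\cap\{y>0\}$. Identify small half-discs about $p$ in these faces conformally with $B_1^+$, so that the identifications agree along the diameter. Place the $N$ target triangles in $\Hyp$ with their glued sides coinciding on a geodesic $\ell$. A map $v\in\{u,u_D\}$ then gives a harmonic map
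\[
V=(v_1,\dots,v_N):B_1^+\to(\Hyp)^N
\]
of energy at most $E(v)$. It is continuous up to the diameter, which it sends into the geodesic $\gamma=\{(q,\dots,q):q\in\ell\}$. We use the Euclidean metric on $B_1$.

The first step of the next proof is the Hopf differential argument of \cite{DM1}. The rest controls the derivative along $\gamma$ by the derivatives transverse to it, in the spirit of the boundary regularity theory of minimal surfaces \cite{He}.

\begin{theorem}\label{lip}
For each compact $Q\subset\xs$ there is a constant $C_Q$ such that $|\nabla v|^2\le C_QE(v)$ almost everywhere on $Q$, for $v=u$ and for $v=u_D$.
\end{theorem}

\begin{proof}
By Bochner's formula \cite{ES}, a harmonic map from a flat domain to a nonpositively curved manifold has subharmonic energy density. This gives the bound away from the edges. It remains to show that $|\nabla V|^2\le CE$ on $B_{1/4}^+$, where $E=E(v)$.

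Let $\varphi=|V_x|^2-|V_y|^2-2i\langle V_x,V_y\rangle$. If $\zeta\in C_c^\infty(B_1,\C)$ is real on the diameter, precomposing every $v_j$ with the flow of $\zeta$ preserves both $W^{1,2}$ and $\M$. The first variation gives $\operatorname{Re}\int_{B_1^+}\varphi\,\zeta_{\bar z}=0$. Extend $\varphi$ by $\varphi(\bar z)=\overline{\varphi(z)}$. Taking $\zeta(z)=\chi(z)+\overline{\chi(\bar z)}$, we get $\operatorname{Re}\int_{B_1}\varphi\,\chi_{\bar z}=0$ for all $\chi\in C_c^\infty(B_1,\C)$. So $\varphi$ is holomorphic on $B_1$. Since $|\varphi|\le|\nabla V|^2$ on $B_1^+$, it follows that $|\varphi|\le CE$ on $B_{1/2}$.

The function $\rho=d(V,\gamma)$ is subharmonic, since $d(\cdot,\gamma)$ is convex, and it vanishes on the diameter. Its extension by zero is therefore subharmonic on $B_1$, and $\int\rho^2\le CE$ by the Poincar\'e inequality. Hence $\rho\le C\sqrt E$ on $B_{3/4}$. Comparison with the harmonic measure of the semicircle in $B_{3/4}^+$ improves this to $\rho\le C\sqrt E\,y$ on $B_{1/2}^+$.

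For $q\in(\Hyp)^N$, let $c:[0,1]\to(\Hyp)^N$ be the shortest geodesic from $\gamma$ to $q$, and let $\nu$ be the parallel translate along $c$ of the unit tangent of $\gamma$. Moving $q$ with velocity $\xi$ varies $c$ by a Jacobi field $J$ with $J(1)=\xi$ and $J(0)$ tangent to $\gamma$. As the curvature is nonpositive, the second variation formula gives
\[
\operatorname{Hess}\big(\tfrac12d(\cdot,\gamma)^2\big)(\xi,\xi)\ge\int_0^1|J'|^2\ge|\xi|^2-\langle\xi,\nu\rangle^2 .
\]
The sum $\langle V_x,\nu\rangle^2+\langle V_y,\nu\rangle^2$ is at most the larger eigenvalue of the pullback metric, which is $\frac12(|\nabla V|^2+|\varphi|)$. Taking $\xi=V_x$ and $\xi=V_y$ and adding, we find
\[
|\nabla V|^2\le\Delta(\rho^2)+|\varphi| .
\]
For $z=x+iy\in B_{1/4}^+$, integrate this against a radial bump function of mass $1$ supported in the disc of radius $y/2$ about $z$. Subharmonicity of $|\nabla V|^2$ and two integrations by parts give $|\nabla V|^2(z)\le Cy^{-2}\cdot Ey^2+CE$, as required.
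\end{proof}

\subsection{Regularity of the $W^{1,2}$ minimizer}

As in \cite{FG}, we finish with Morrey's theorem \cite[Theorem 6.8.2]{M}; see \cite{DM2,MY} for the earlier results on smooth targets. Fermi coordinates decouple the boundary conditions, so only the following case is needed. Let $W$ be smooth up to the diameter of $B_1^+$ and solve a system $\Delta W=F(W,\nabla W)$ with $F$ analytic. If each component of $W$ has zero Dirichlet data or zero Neumann data on the diameter, then $W$ is analytic up to the diameter.

\begin{theorem}\label{analytic}
On each face, $u$ is analytic up to the sides.
\end{theorem}

\begin{proof}
Write $u_j=(r_j,t_j)$ in Fermi coordinates about $\ell$, and put
\[
W=(r_1,\dots,r_N,\ t_2-t_1,\dots,t_N-t_1,\ t_1+\dots+t_N).
\]
By \eqref{fermi}, $\Delta W=F(W,\nabla W)$ with $F$ analytic. By Theorem~\ref{lip}, the right side is bounded. All components but the last vanish on the diameter.

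For real $\chi\in C_c^\infty(B_1)$, replace each $t_j$ by $t_j+s\chi/\cosh^2r_j$ and project back to the face. The new edge values agree for all $j$, so this is a competitor in $W^{1,2}$. The projection does not increase energy, so the energy before projecting is least at $s=0$. Differentiating it gives
\[
\int_{B_1^+}\nabla(t_1+\dots+t_N)\cdot\nabla\chi=\int_{B_1^+}2\chi\sum_j\tanh r_j\,\nabla r_j\cdot\nabla t_j .
\]
In view of \eqref{fermi}, this is the weak form of the zero Neumann condition for the last component. Reflect that component evenly and the others oddly. The reflected functions have bounded Laplacian, so $W$ is $C^{1,\alpha}$ up to the diameter. The Schauder estimates for the scalar Dirichlet and Neumann problems now show inductively that $W$ is smooth up to the diameter, and Morrey's theorem applies.
\end{proof}

\end{document}
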